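\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}[theorem]{Remark}
\newtheorem{Problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\bN{\mathbb{N}}
\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\OM{\mathrm{OM}}
\def\Tr{\mathrm{Tr}\,}
\def\diag{\mathrm{diag}}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}

\date{}
\begin{document}

\centerline{\LARGE The range of exponents in Ando-Hiai type}
\smallskip
\centerline{\LARGE inequalities for operator perspectives}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that, for $\alpha>2$, the operator perspective of $t^\alpha$ satisfies the Ando-Hiai
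inequality with exponent $p$ if and only if $p\le\alpha/(2(\alpha-1))$ or $p=1$. This answers
questions of Hiai and of Hiai, Seo and Wada. For $t^nh(t)$, with $n\ge2$ and $h$ operator
monotone and power monotone increasing, we extend the known range $p\le1/2$ to the optimal
uniform range $p\le(n+1)/(2n)$, and we find the exact range for a large class of $h$. We also
show that the Ando-Hiai inequality for exponents near $1$ forces operator convexity or
operator monotonicity.

\bigskip\noindent
{\it 2020 Mathematics Subject Classification:}
47A64, 47A63, 15A42

\medskip\noindent
{\it Key words and phrases:}
Operator perspective, Ando-Hiai inequality, Operator mean, Operator monotone function,
Operator convex function, Log-majorization
\end{abstract}

\section{Introduction}

The inequality of Ando and Hiai \cite{AH} for the weighted geometric means makes sense for
any operator perspective
$$
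P_f(A,B):=B^{1/2}f(B^{-1/2}AB^{-1/2})B^{1/2},\qquad A,B>0,
$$
where $f>0$ is a continuous function on $(0,\infty)$ with $f(1)=1$. For an exponent $p>0$ it
reads
\begin{align}\label{F-1.1}
P_f(A,B)\le I\ \implies\ P_f(A^p,B^p)\le I.
\end{align}
Following \cite{HSW}, we write $\Lambda(f)$ for the set of $p>0$ such that \eqref{F-1.1} holds
for all positive invertible operators $A,B$ on every Hilbert space. Trivially
$1\in\Lambda(f)$. The function $f$ is called pmi (power monotone increasing) if
$f(t^p)\ge f(t)^p$ for all $t>0$ and $p\ge1$, and pmd (power monotone decreasing) if the
reverse inequality holds.

For operator monotone $f$, that is, for operator means \cite{KA}, Wada \cite{Wa1} proved that
$[1,\infty)\subseteq\Lambda(f)$ exactly when $f$ is pmd. Kian and Seo \cite{KS} showed that
$(0,1]\subseteq\Lambda(t^\alpha)$ for $\alpha\in[-1,0)\cup(1,2]$. Hiai, Seo and Wada \cite{HSW}
treated the functions $t^nh(t)$ with $h$ operator monotone and pmi. They obtained
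$(0,1]\subseteq\Lambda(th)$, while for $n\ge2$ their result is
\begin{align}\label{F-1.2}
(0,1/2]\subseteq\Lambda(t^nh)\subseteq(0,1].
\end{align}
For the powers $t^\alpha$ with $\alpha>2$, Hiai \cite[Corollary 5.2]{Hi1} had found the larger
range $p\le\rho(\alpha)$, where
$$
\rho(x):={x\over2(x-1)},\qquad x>1.
$$
This is also the range recorded in the more recent paper \cite[Theorem 3.1(d)]{Hi2}. Whether
the restriction $p\le\rho(\alpha)$ can be removed was asked in \cite[Problem 5.3]{Hi1}, and
\cite[Problem 4.8]{HSW} asks for $\Lambda(t^nh)$, and in particular for $\Lambda(t^\alpha)$.
To our knowledge, no exponent in $(0,1)$ had been shown to fail for any of these functions.

In the present paper we show that
\begin{align}\label{F-1.3}
\Lambda(t^\alpha)=\Bigl(0,{\alpha\over2(\alpha-1)}\Bigr]\cup\{1\},\qquad\alpha>2.
\end{align}
In the gap $\rho(\alpha)<p<1$ the inequality fails for $3\times3$ matrices, even up to a
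constant factor. More generally, for $f=t^nh$ as in \eqref{F-1.2} we prove that
\begin{align}\label{F-1.4}
\Lambda(f)=(0,p_f]\cup\{1\},\qquad{n+1\over2n}\le\rho(\gamma)\le p_f\le\rho(\delta),
\end{align}
where $\delta:=\lim_{t\to\infty}\log f(t)/\log t$ and $\gamma$ is the least positive number for
which $f(t^{1/\gamma})$ is operator monotone. The bound $(n+1)/(2n)$ is the best one valid for
all $h$. We have $\gamma=\delta$, so that $\Lambda(f)$ is determined, whenever $h$ represents a
geodesic mean or has linear growth. For an arbitrary pmi $h$ we do not obtain a closed formula
for $p_f$, but we disprove both of the formulas $p_f=\rho(\delta)$ and $p_f=\rho(\gamma)$
suggested by \eqref{F-1.4}.

The main new point is that, for $p<1$, inequality \eqref{F-1.1} extends automatically from a
pair $(A,B)$ to all of its compressions. This is seen by shrinking $A$ and $B$ on a subspace
before taking their powers. Our lower bound for $p_f$ refines the inductions in
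\cite[Proposition 3.1]{Hi1} and \cite[Lemmas 4.3 and 4.4]{HSW}. We mention that $3\times3$
matrices with widely separated scales have recently been used by Vuong \cite{Vu} to find the
sharp range of a different inequality of Araki type.

Section 2 collects the facts we need on perspectives and on the functions $t^nh(t)$. In
Section 3.1 we prove the limit formula behind the compression argument. In Section 3.2 we
use it to show that the assumptions of operator monotonicity in \cite{Wa1} and of operator
convexity in \cite[Corollary 3.8]{HSW} are necessary, and we give a counter-example for
\cite[Problem 3.12]{HSW}. Section 4 is devoted to \eqref{F-1.4}. Section 5 contains
\eqref{F-1.3} and the corresponding sharp log-majorization.

\section{Operator perspectives and the functions $t^nh(t)$}

We write $A>0$ if $A$ is a positive invertible bounded operator, and $\|\cdot\|_\infty$ for the
operator norm. All limits of operators are in norm. The class of positive operator monotone
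functions on $(0,\infty)$ is denoted by $\OM_+$, and $\OM_+^1$ consists of those $h\in\OM_+$
with $h(1)=1$. We put $f^*(t):=f(t^{-1})^{-1}$, and $f^{[-1]}$ denotes the inverse function
of $f$.

We use L\"owner's theorem in the following form (see \cite[Chapter V]{Bh}). A function $u>0$
belongs to $\OM_+$ if and only if it has an analytic continuation without zeros to
$\bC\setminus(-\infty,0]$ such that
\begin{align}\label{F-2.1}
0\le\arg u(z)\le\arg z,\qquad\mathrm{Im}\,z>0.
\end{align}
If $u\in\OM_+$, then $u^*$, $t/u(t)$ and $u(t^q)^{1/q}$ $(0<q\le1)$ are in $\OM_+$, and
$P_u(A,B)$ is increasing in each variable \cite{KA}.

The map $(A,B)\mapsto P_f(A,B)$ is norm continuous. Since $P_{t^m}(A,B)=B(B^{-1}A)^m$,
polynomial approximation gives, for continuous $f,u$ and invertible $T$,
\begin{align}
P_f(T^*AT,T^*BT)&=T^*P_f(A,B)T, \label{F-2.2}\\
P_{tu}(A,B)&=A^{1/2}u(A^{1/2}B^{-1}A^{1/2})A^{1/2}, \label{F-2.3}\\
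P_{t^2u}(A,B)&=AB^{-1}P_u(A,B)B^{-1}A. \label{F-2.4}
\end{align}
By homogeneity, $p\in\Lambda(f)$ if and only if
\begin{align}\label{F-2.5}
\|P_f(A^p,B^p)\|_\infty\le\|P_f(A,B)\|_\infty^p,\qquad A,B>0.
\end{align}
Hence $\Lambda(f)$ is closed in $(0,\infty)$, and $p\in\Lambda(f)$ implies $f(t^p)\le f(t)^p$
for all $t>0$.

We shall need \cite[Lemma 4.2]{HSW}, which states that for $h\in\OM_+^1$ and $m\in\bN$,
\begin{align}\label{F-2.6}
\bigl((t^mh)^{[-1]}\bigr)^r\in\OM_+^1,\qquad0\le r\le m.
\end{align}

For the rest of this section let $f=t^nh$ with an integer $n\ge2$ and $h\in\OM_+^1$. Define
$$
\tau:=(f^*)^{[-1]},\qquad\omega(b):={b\over\tau(b)},\qquad g:=\omega^{[-1]}.
$$
Since $\tau(1/f(t))=1/t$ and $\omega(1/f(t))=t/f(t)$, all three are increasing bijections of
$(0,\infty)$, and
\begin{align}\label{F-2.7}
g\biggl({t\over f(t)}\biggr)={1\over f(t)},\qquad b\,h(\tau(b)^{-1})=\tau(b)^n.
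\end{align}
For scalars $a,b>0$ we have $P_f(a,b)\le1$ if and only if $g(a)\le b$, and $P_f(a,g(a))=1$.
For example, $g(a)=a^{\alpha/(\alpha-1)}$ when $f(t)=t^\alpha$. Parts (1) and (2) of the next
lemma are implicit in \cite[Section 4]{HSW}.

\begin{lemma}\label{L-2.1}
With the above notation the following hold:
\begin{itemize}
\item[\rm(1)] $\omega\in\OM_+$, and $\tau^r\in\OM_+$ for $0\le r\le n$.
\item[\rm(2)] If $A,B>0$ and $P_f(A,B)\le I$, then $g(A)\le B$.
\item[\rm(3)] Assume that $\gamma\ge n$, $f(t^{1/\gamma})\in\OM_+$ and $0<p\le\rho(\gamma)$.
Then the functions $w_j(b):=(b^2\tau(b)^{-j})^p$, $2\le j\le n$, are in $\OM_+$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) follows from \eqref{F-2.6}, because $f^*=t^nh^*$.

(2)\enspace
Let $k:=t^{n-1}h$. By \eqref{F-2.3} the assumption means $k(A^{1/2}B^{-1}A^{1/2})\le A^{-1}$.
Since $k^{[-1]}\in\OM_+$ by \eqref{F-2.6}, we get
$$
B\ge A\,k^{[-1]}(A^{-1})^{-1}.
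$$
The number $b=a/k^{[-1]}(1/a)$ solves $P_f(a,b)=ak(a/b)=1$, so the right-hand side is $g(A)$.

(3)\enspace
The function $F(\zeta):=n\log\zeta+\log h^*(\zeta)$ is analytic on $\bC\setminus(-\infty,0]$.
As $\tau$ maps this domain into itself, the identity $F(\tau(z))=\log z$ extends from
$(0,\infty)$ to the whole domain. Apply \eqref{F-2.1} to $h^*$ and to
$f^*(t^{1/\gamma})\in\OM_+$. This gives
\begin{align*}
\mathrm{Im}\,F(\zeta)&\ge n\arg\zeta\qquad\mbox{if $0\le\arg\zeta<\pi$},\\
\mathrm{Im}\,F(\zeta)&\le\gamma\arg\zeta\qquad\mbox{if $0\le\arg\zeta<\pi/\gamma$}.
\end{align*}
Let $\theta:=\arg z\in(0,\pi)$ and take $\zeta=\tau(z)$. We obtain
$$
{\theta\over\gamma}\le\arg\tau(z)\le{\theta\over n},
$$
the first inequality being trivial when $\arg\tau(z)\ge\pi/\gamma$. Therefore, for
$2\le j\le n$,
$$
0\le p\bigl(2\theta-j\arg\tau(z)\bigr)\le2p\Bigl(1-{1\over\gamma}\Bigr)\theta\le\theta.
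$$
Thus $w_j$ satisfies \eqref{F-2.1}.
\end{proof}

When $h$ is pmi, $\log f(t)/\log t$ is non-decreasing on $(1,\infty)$, and we define
$$
\delta(f):=\lim_{t\to\infty}{\log f(t)\over\log t},\qquad
\gamma(f):=\min\{\gamma>0:f(t^{1/\gamma})\in\OM_+\}.
$$
The last set contains $n+1$ by \eqref{F-2.1}. Each of its elements is at least $\delta(f)$,
since $u(t)\le t$ for $u\in\OM_+^1$ and $t\ge1$. The minimum exists because operator
monotonicity passes to pointwise limits. Thus
\begin{align}\label{F-2.8}
n\le\delta(f)\le\gamma(f)\le n+1,
\end{align}
and $\delta(f)=n$ only when $h=1$.

\section{Ando-Hiai type inequalities and compressions}

Throughout this section $f>0$ is an arbitrary continuous function on $(0,\infty)$ with
$f(1)=1$.

\subsection{A limit formula}

Let $\cH=\cH_1\oplus\cH_2$, and write operators on $\cH$ as block matrices $X=[X_{ij}]$. For
$\eps>0$ put
$$
T_\eps:=I\oplus\eps I,\qquad X_\eps:=T_\eps XT_\eps.
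$$
By \eqref{F-2.2},
\begin{align}\label{F-3.1}
P_f(A_\eps,B_\eps)=T_\eps P_f(A,B)T_\eps\ \longrightarrow\ P_f(A,B)_{11}\oplus0
\quad\mbox{as $\eps\searrow0$}.
\end{align}
If we first take a power $r<1$, then the compression moves inside the perspective.

\begin{proposition}\label{P-3.1}
For every $A,B>0$ and $0<r<1$,
$$
\lim_{\eps\searrow0}P_f\bigl((A_\eps)^r,(B_\eps)^r\bigr)=P_f(A_{11}^r,B_{11}^r)\oplus0.
$$
\end{proposition}

The proof rests on the following:

\begin{lemma}\label{L-3.2}
Let $A>0$ and $D:=A_{11}\oplus(A_{22}-A_{21}A_{11}^{-1}A_{12})$. Then $D>0$ and, for $0<r<1$,
$$
\lim_{\eps\searrow0}T_\eps^{-r}(A_\eps)^rT_\eps^{-r}=D^r.
$$
\end{lemma}

\begin{proof}
With $K:=A_{11}^{-1}A_{12}$ define
$$
L_\eps:=\begin{pmatrix}I&\eps K\\0&I\end{pmatrix},\qquad
U_\eps:=\exp\begin{pmatrix}0&\eps K\\-\eps K^*&0\end{pmatrix}.
$$
Then $A_\eps=L_\eps^*T_\eps DT_\eps L_\eps$, which shows that $D>0$. The operator $U_\eps$ is
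unitary, and
$$
L_\eps U_\eps^*=\begin{pmatrix}I&0\\\eps K^*&I\end{pmatrix}+O(\eps^2).
$$
Hence $N_\eps:=T_\eps L_\eps U_\eps^*T_\eps^{-1}=I+O(\eps)$, and
$U_\eps A_\eps U_\eps^*=T_\eps N_\eps^*DN_\eps T_\eps$. Given $\eta\in(0,1)$, for all small
$\eps$ we therefore have
$$
(1-\eta)T_\eps DT_\eps\le U_\eps A_\eps U_\eps^*\le(1+\eta)T_\eps DT_\eps.
$$
Since $T_\eps$ commutes with $D$, the L\"owner-Heinz inequality yields
$$
(1-\eta)^rD^r\le Y_\eps:=T_\eps^{-r}U_\eps(A_\eps)^rU_\eps^*T_\eps^{-r}\le(1+\eta)^rD^r.
$$
So $Y_\eps\to D^r$. Finally,
$T_\eps^{-r}(A_\eps)^rT_\eps^{-r}=W_\eps^*Y_\eps W_\eps$ with
$W_\eps:=T_\eps^rU_\eps T_\eps^{-r}$, and $W_\eps=I+O(\eps^{1-r})\to I$ because $r<1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-3.1}]
By \eqref{F-2.2},
$$
P_f\bigl((A_\eps)^r,(B_\eps)^r\bigr)
=T_\eps^r\,P_f\bigl(T_\eps^{-r}(A_\eps)^rT_\eps^{-r},\,
T_\eps^{-r}(B_\eps)^rT_\eps^{-r}\bigr)\,T_\eps^r.
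$$
By Lemma \ref{L-3.2}, the middle factor converges to a block diagonal operator whose first
block is $P_f(A_{11}^r,B_{11}^r)$. Since $T_\eps^r\to I\oplus0$, the assertion follows.
\end{proof}

\subsection{Operator convexity and operator monotonicity}

\begin{theorem}\label{T-3.3}
\begin{itemize}
\item[\rm(1)] If $1$ is a limit of points of $\Lambda(f)\cap(0,1)$, then $f$ is operator convex.
\item[\rm(2)] If $1$ is a limit of points of $\Lambda(f)\cap(1,\infty)$, then $f$ is operator
monotone.
\end{itemize}
\end{theorem}

\begin{proof}
(1)\enspace
Let $r\in\Lambda(f)\cap(0,1)$. Apply \eqref{F-2.5} to $(A_\eps,B_\eps)$ and let
$\eps\searrow0$. By \eqref{F-3.1} and Proposition \ref{P-3.1},
$$
\|P_f(A_{11}^r,B_{11}^r)\|_\infty\le\|P_f(A,B)_{11}\|_\infty^r.
$$
Letting $r\nearrow1$ gives $\|P_f(A_{11},B_{11})\|_\infty\le\|P_f(A,B)_{11}\|_\infty$ for all
$A,B>0$. For $S>0$ on $\cH_1$, we may multiply $A$ and $B$ on both sides by $S\oplus I$, so that
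$$
\|SP_f(A_{11},B_{11})S\|_\infty\le\|SP_f(A,B)_{11}S\|_\infty.
$$
The choice $S=(P_f(A,B)_{11})^{-1/2}$ shows that $P_f(A_{11},B_{11})\le P_f(A,B)_{11}$. With
$B=I$, this says that $f(V^*AV)\le V^*f(A)V$ for every isometry $V$. Taking $A=X\oplus Y$ and
$V\xi=\sqrt\lambda\,\xi\oplus\sqrt{1-\lambda}\,\xi$ gives the operator convexity of $f$.

(2)\enspace
Let $0<r<1$ with $1/r\in\Lambda(f)$. Applying \eqref{F-2.5} with $p=1/r$ to the pair
$((A_\eps)^r,(B_\eps)^r)$ gives in the limit
$$
\|P_f(A,B)_{11}\|_\infty^r\le\|P_f(A_{11}^r,B_{11}^r)\|_\infty.
$$
The argument of (1), now with $S=P_f(A_{11},B_{11})^{-1/2}$, shows that $f$ is operator
concave. A positive operator concave function on $(0,\infty)$ is operator monotone
\cite[Theorem V.2.5]{Bh}.
\end{proof}

We can now characterize the Ando-Hiai inequality without assuming any operator-theoretic
property of $f$ in advance.

\begin{corollary}\label{C-3.4}
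\begin{itemize}
\item[\rm(1)] $[1,\infty)\subseteq\Lambda(f)$ if and only if $f$ is operator monotone and pmd.
\item[\rm(2)] Assume that $f(0^+)=0$. Then $(0,1]\subseteq\Lambda(f)$ if and only if $f$ is
operator convex and pmi.
\end{itemize}
\end{corollary}

\begin{proof}
The ``if'' parts are the results of \cite{Wa1} and \cite[Corollary 3.8]{HSW}, respectively.
The ``only if'' parts follow from Theorem \ref{T-3.3} and the scalar case of \eqref{F-2.5}.
\end{proof}

In \cite[Problem 3.12]{HSW} it was asked whether the ``if'' part of (2) extends to other pmi
operator convex functions. The function $f_w(t):=wt^2+1-w$, $0<w<1$, was suspected there to be
a counter-example. We confirm this for small $w$, so the assumption $f(0^+)=0$ cannot be
dropped.

\begin{proposition}\label{P-3.5}
For each $p\in(0,1)$ we have $p\notin\Lambda(f_w)$ for all sufficiently small $w>0$.
\end{proposition}

\begin{proof}
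Let $A:=\diag(1,2,3)$ and $e_1:=(1,1,1)^T/\sqrt3$. The vectors $e_1,Ae_1,A^pe_1$ are linearly
independent, because $x^p$ is strictly concave. Hence there is an orthonormal basis
$e_1,e_2,e_3$ with $\<e_3,Ae_1\>=0$ and $\<e_3,A^pe_1\>\ne0$. Let $B$ have eigenvectors
$e_1,e_2,e_3$ with eigenvalues $1,1/2,b$, where $0<b<1/2$. For $q>0$,
$$
P_{f_w}(A^q,B^q)=B^q+w(A^qB^{-q}A^q-B^q).
$$
The largest eigenvalue $1$ of $B^q$ is simple, so as $w\searrow0$,
$$
\|P_{f_w}(A^q,B^q)\|_\infty=1+w(c_q-1)+O(w^2),\qquad c_q:=\|B^{-q/2}A^qe_1\|^2.
$$
Here $c_1$ does not depend on $b$, whereas $c_p\ge b^{-p}|\<e_3,A^pe_1\>|^2$. Fix $b$ so small
that $c_p-1>p(c_1-1)$. Then \eqref{F-2.5} fails for all small $w$.
\end{proof}

\section{Range of parameter $p$ for $t^nh(t)$}

In this section $n\ge2$ is an integer. The following is our main theorem.

\begin{theorem}\label{T-4.1}
Let $h\in\OM_+^1$ be pmi, let $f:=t^nh$, and let $g$ be as in Section 2.
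\begin{itemize}
\item[\rm(1)] A number $p\in(0,1)$ belongs to $\Lambda(f)$ if and only if
\begin{align}\label{F-4.1}
A,B>0,\ \ g(A)\le B\ \implies\ P_f(A^p,B^p)\le I.
\end{align}
\item[\rm(2)] $\Lambda(f)=(0,p_f]\cup\{1\}$ for a number $p_f$ satisfying
$$
{n+1\over2n}\le\rho(\gamma(f))\le p_f\le\rho(\delta(f)).
$$
In particular, $p_f<1$ unless $f(t)=t^2$.
\item[\rm(3)] If $\rho(\delta(f))<p<1$, then $\|P_f(A^p,B^p)\|_\infty$ is unbounded on the set
of $3\times3$ matrices $A,B>0$ with $P_f(A,B)\le I$.
\end{itemize}
\end{theorem}

The proof is based on three propositions, given in the next three subsections. None of them
needs the pmi assumption.

\subsection{A dilation}

The first proposition shows that, for powers $p<1$, nothing is lost in passing from
$P_f(A,B)\le I$ to its consequence $g(A)\le B$.

\begin{proposition}\label{P-4.2}
Let $f=t^nh$ with $h\in\OM_+^1$, and let $0<p<1$. Assume that $A,B>0$ on $\cH$ satisfy
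$g(A)\le B$, and let $\cK$ be the closure of the range of $B-g(A)$. Then for every $\eta>0$
there are $A',B'>0$ on $\cH\oplus\cK$ such that
$$
P_f(A',B')\le I,\qquad\|P_f(A'^p,B'^p)\|_\infty\ge\|P_f(A^p,B^p)\|_\infty-\eta.
$$
\end{proposition}

\begin{proof}
Put $Z:=B-g(A)$, and let $R:\cK\to\cH$ be the restriction of $Z^{1/2}$, so that $RR^*=Z$. For
small $s\in(0,1)$ define an isometry $V:\cH\to\cH\oplus\cK$ and two operators on
$\cH\oplus\cK$ by
$$
V:=\begin{pmatrix}(I-sZ)^{1/2}\\\sqrt s\,R^*\end{pmatrix},\qquad
\widehat A:=A\oplus sI,\qquad\widehat B:=g(A)\oplus s^{-1}I.
$$
Then $P_f(\widehat A,\widehat B)=I\oplus s^{-1}f(s^2)I\le I$. As $s\searrow0$,
\begin{align*}
V^*\widehat AV&=(I-sZ)^{1/2}A(I-sZ)^{1/2}+s^2Z\ \longrightarrow\ A,\\
V^*\widehat BV&=(I-sZ)^{1/2}g(A)(I-sZ)^{1/2}+Z\ \longrightarrow\ B.
\end{align*}
So we may fix $s$ such that
$$
\big\|P_f\bigl((V^*\widehat AV)^p,(V^*\widehat BV)^p\bigr)\big\|_\infty
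>\|P_f(A^p,B^p)\|_\infty-\eta.
$$
Now use the notation of Section 3.1 on $\cH\oplus\cK$, with $\cH_1$ the range of $V$. Put
$A':=T_\eps\widehat AT_\eps$ and $B':=T_\eps\widehat BT_\eps$ for $0<\eps<1$. By \eqref{F-3.1},
$P_f(A',B')\le T_\eps^2\le I$. By Proposition \ref{P-3.1}, $\|P_f(A'^p,B'^p)\|_\infty$ tends to
the left-hand side of the last display as $\eps\searrow0$.
\end{proof}

\subsection{A sufficient condition}

For Theorem \ref{T-4.1} we only need the case $h_1=h$ of the next proposition. The general
case will be used in Section 4.5.

\begin{proposition}\label{P-4.3}
Let $h,h_1\in\OM_+^1$, $f:=t^nh$ and $f_1:=t^nh_1$. Assume that $\gamma\ge n$,
$f_1(t^{1/\gamma})\in\OM_+$, $0<p\le\rho(\gamma)$, and $h(t^p)\le h_1(t)^p$ for all $t>0$. Then
$$
A,B>0,\ \ P_{f_1}(A,B)\le I\ \implies\ P_f(A^p,B^p)\le I.
$$
\end{proposition}

\begin{proof}
Note that $p\le1$. Let $\tau,\omega,g,w_j$ be associated with $f_1$, and put $G:=g(A)$. By
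Lemma \ref{L-2.1}\,(2) we have $G\le B$. Moreover, $A=\omega(G)=G\tau(G)^{-1}$. Set
$Q_k:=P_{t^kh}(A^p,B^p)$. We show that
\begin{align}\label{F-4.2}
Q_k\le\tau(B)^{(n-k)p},\qquad k=0,1,\dots,n.
\end{align}
The case $k=n$ is the assertion.

By Lemma \ref{L-2.1}\,(1), $A\le\omega(B)$ and so $A^p\le\omega(B)^p$. Hence, by the
monotonicity of $P_h$ and \eqref{F-2.7} for $f_1$,
$$
Q_0\le P_h(\omega(B)^p,B^p)=B^ph(\tau(B)^{-p})\le\bigl(Bh_1(\tau(B)^{-1})\bigr)^p=\tau(B)^{np}.
$$
Next, \eqref{F-2.3} and $B^{-p}\le G^{-p}$ give
$$
Q_1\le A^ph(\tau(G)^{-p})\le\bigl(Ah_1(\tau(G)^{-1})\bigr)^p=\tau(G)^{(n-1)p}
\le\tau(B)^{(n-1)p}.
$$
Now assume \eqref{F-4.2} for some $k\le n-2$, and put $j:=n-k$. Using \eqref{F-2.4} and then
Lemma \ref{L-2.1}\,(3) and (1), we obtain
\begin{align*}
Q_{k+2}=A^pB^{-p}Q_kB^{-p}A^p&\le A^pw_j(B)^{-1}A^p\\
&\le A^pw_j(G)^{-1}A^p=\tau(G)^{(j-2)p}\le\tau(B)^{(j-2)p}.
\end{align*}
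This is \eqref{F-4.2} for $k+2$.
\end{proof}

\subsection{A necessary condition}

We test the inequality on $2\times2$ pairs in which one eigenvalue of $B$ tends to infinity.
Limits of this kind were used in \cite[Section 4]{Hi1}.

\begin{proposition}\label{P-4.4}
Let $f=t^nh$ with $h\in\OM_+^1$, and let $0<p<1$. Assume that $\|P_f(A^p,B^p)\|_\infty\le M$
for all $3\times3$ matrices $A,B>0$ with $P_f(A,B)\le I$. Then
\begin{align}\label{F-4.3}
f(t^p)\,f(t)^{p-1}\,t^{-2p}\le2^{np}M\,f(s)^{2p-1}\,s^{-2p},\qquad0<s<t.
\end{align}
\end{proposition}

\begin{proof}
Put $\lambda:=f(s)/f(t)\in(0,1)$ and
$$
A:=\diag\biggl({t\over f(t)},{s\over f(s)}\biggr),\qquad
\xi:=\begin{pmatrix}\sqrt{1-\lambda}\\\sqrt\lambda\end{pmatrix},\qquad
B_N:=g(A)+N(I-\xi\xi^*),\quad N>0.
$$
Since $B_N-g(A)$ has rank one, Proposition \ref{P-4.2} and the assumption give
$\|P_f(A^p,B_N^p)\|_\infty\le M$.

Let $b:=\<\xi,g(A)\xi\>$ and $m_j:=\<\xi,A^{jp}\xi\>$ for $j=1,2$. By the block inversion
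formula, $B_N^{-1}\to b^{-1}\xi\xi^*$ as $N\to\infty$. The function $k(x):=f(x)/x$ is continuous
on $[0,\infty)$ with $k(0)=0$. Hence by \eqref{F-2.3},
$$
P_f(A^p,B_N^p)\ \longrightarrow\ A^{p/2}k\bigl(b^{-p}A^{p/2}\xi\xi^*A^{p/2}\bigr)A^{p/2}
={k(b^{-p}m_1)\over m_1}\,A^p\xi\xi^*A^p.
$$
Taking norms and writing $\ell(x):=f(x)/x^2$, we find that
\begin{align}\label{F-4.4}
\ell(b^{-p}m_1)\,b^{-p}m_2\le M.
\end{align}
From \eqref{F-2.7} and $t/f(t)<s/f(s)$ we have
$$
b={1-\lambda\over f(t)}+{\lambda\over f(s)}\le{2\over f(t)},\qquad
m_1\ge\biggl({t\over f(t)}\biggr)^p,\qquad
m_2\ge{f(s)\over f(t)}\biggl({s\over f(s)}\biggr)^{2p}.
$$
The function $\ell=x^{n-2}h$ is non-decreasing and $\ell(x)/x^{n-1}$ is non-increasing.
Therefore,
$$
\ell(b^{-p}m_1)\ge\ell((t/2)^p)\ge2^{-(n-1)p}f(t^p)\,t^{-2p}.
$$
Inserting these estimates into \eqref{F-4.4} gives \eqref{F-4.3}.
\end{proof}

\subsection{The main theorem and its consequences}

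\begin{proof}[Proof of Theorem \ref{T-4.1}]
(1)\enspace
The ``if'' part follows from Lemma \ref{L-2.1}\,(2), and the ``only if'' part from Proposition
\ref{P-4.2}.

(3)\enspace
Let $0<p<1$ and suppose that the norm is bounded. Put $s=1$ in \eqref{F-4.3}, take logarithms,
divide by $\log t$ and let $t\to\infty$. With $\delta:=\delta(f)$ we get
$p\delta+(p-1)\delta-2p\le0$, that is, $p\le\rho(\delta)$.

(2)\enspace
We first show that $\Lambda(f)\cap(0,1)$ is an interval. Let $p$ belong to this set, and let
$0<r<1$. Since $f$ is pmi, $P_f(a^r,g(a)^r)\le P_f(a,g(a))^r=1$, and so $g(a^r)\le g(a)^r$ for
all $a>0$. If $g(A)\le B$, then
$$
g(A^r)\le g(A)^r\le B^r,
$$
and \eqref{F-4.1} for $(A^r,B^r)$ gives $P_f(A^{rp},B^{rp})\le I$. Hence $rp\in\Lambda(f)$ by (1).

The set $\Lambda(f)$ is closed in $(0,\infty)$, and it is contained in $(0,1]$ by
\eqref{F-1.2}. So it has the stated form, with $p_f:=\sup(\Lambda(f)\cap(0,1))$. Proposition
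\ref{P-4.3} with $h_1=h$ gives $p_f\ge\rho(\gamma(f))$, and (3) gives
$p_f\le\rho(\delta(f))$. The remaining claims follow from \eqref{F-2.8}, since $\rho$ is
decreasing, $\rho(n+1)=(n+1)/(2n)$, and $\delta(f)>2$ unless $f(t)=t^2$.
\end{proof}

Theorem \ref{T-4.1} determines $\Lambda(f)$ whenever $\gamma(f)=\delta(f)$. Here are two such
classes.

\begin{corollary}\label{C-4.5}
\begin{itemize}
\item[\rm(1)] If $h\in\OM_+^1$ is pmi and $\log h(t)/\log t\to1$ as $t\to\infty$, then
$$
\Lambda(t^nh)=\Bigl(0,{n+1\over2n}\Bigr]\cup\{1\}.
$$
\item[\rm(2)] Let $h(t)=\int_{[0,1]}t^x\,d\nu(x)$ with a probability measure $\nu$, that is,
let $h$ represent a geodesic mean. If $\kappa$ is the maximum of the support of $\nu$, then
$$
\Lambda(t^nh)=\Bigl(0,{n+\kappa\over2(n+\kappa-1)}\Bigr]\cup\{1\}.
$$
\end{itemize}
\end{corollary}

\begin{proof}
Let $f:=t^nh$. In (1) we have $\delta(f)=n+1$, so $\gamma(f)=\delta(f)$ by \eqref{F-2.8}. In
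(2), $h$ is pmi by Jensen's inequality, and $\delta(f)=n+\kappa$. Moreover,
$$
f(t^{1/(n+\kappa)})=\int_{[0,\kappa]}t^{(n+x)/(n+\kappa)}\,d\nu(x)
$$
is operator monotone, so again $\gamma(f)=\delta(f)$.
\end{proof}

Part (1) applies to the weighted arithmetic means, to the logarithmic mean, and to the power
means $h(t)=(1-w+wt^r)^{1/r}$ with $0<w<1$ and $0<r\le1$. It shows that $(n+1)/(2n)$ is the
largest number that can replace $1/2$ in \eqref{F-1.2}.

\begin{Remark}\label{R-4.6}\rm
We have $P_{f^*}(A,B)=P_f(A^{-1},B^{-1})^{-1}$ and $(t^nh)^*=t^nh^*$. Hence, for a pmd
$h\in\OM_+^1$, the implication
$$
P_{t^nh}(A,B)\ge I\ \implies\ P_{t^nh}(A^p,B^p)\ge I
$$
holds exactly for $p\in\Lambda(t^nh^*)$, and in particular for $p\le(n+1)/(2n)$.
\end{Remark}

\subsection{An example with $\delta(f)<\gamma(f)$}

In view of Corollary \ref{C-4.5}, one might expect one of the two bounds in Theorem
\ref{T-4.1}\,(2) to be always attained. This is false for every $n$.

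\begin{proposition}\label{P-4.7}
For $L>0$ let
$$
h_L(t):=c_L\,{1+e^{-L}t\over(1+e^{-2L}t)^{1/2}},\qquad
c_L:={(1+e^{-2L})^{1/2}\over1+e^{-L}}.
$$
Then $h_L\in\OM_+^1$ is pmi. If $L$ is sufficiently large, then $f:=t^nh_L$ satisfies
$$
\rho(\gamma(f))<p_f<\rho(\delta(f)).
$$
\end{proposition}

\begin{proof}
Up to a constant factor, $h_L$ is the geometric mean of the operator monotone functions
$1+e^{-L}t$ and $(1+e^{-L}t)/(1+e^{-2L}t)$. Hence $h_L\in\OM_+^1$.

Put $\psi(x):=\log h_L(e^x)$ and $N(x):=x\psi'(x)-\psi(x)$. Since
${d\over dp}(\psi(px)/p)=N(px)/p^2$, the pmi property will follow from $N\ge0$. We have
$N(0)=0$, $N'(x)=x\psi''(x)$, and
$$
4\psi''(x)=\cosh^{-2}{x-L\over2}-{1\over2}\cosh^{-2}{x-2L\over2}.
$$
The ratio $\cosh{x-L\over2}/\cosh{x-2L\over2}$ is increasing, and it is less than $1$ for
$x\le0$. So $\psi''>0$ on $(-\infty,0]$, and $\psi''$ changes sign at most once. Thus $N$
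decreases on $(-\infty,0]$, while on $[0,\infty)$ it first increases and then possibly
decreases. As $N(x)\to-\log c_L>0$ when $x\to\infty$, we conclude that $N\ge0$.

We next prove the second inequality. Here $\delta:=\delta(f)=n+1/2$. Let $p:=\rho(\delta)<1$.
As $L\to\infty$,
$$
{1\over L}\log f(e^{Lx})\ \longrightarrow\
\begin{cases}n&\text{for $x=1$},\\\delta x&\text{for $x\ge2$}.\end{cases}
$$
Suppose that $p\in\Lambda(f)$ for arbitrarily large $L$. Apply \eqref{F-4.3} with $M=1$,
$s=e^L$ and $t=e^{2L/p}$, take logarithms and divide by $L$. In the limit,
$$
2\delta+(p-1){2\delta\over p}-4\le(2p-1)n-2p.
$$
But the left-hand side is $0$ and the right-hand side is $(n-\delta)/(\delta-1)<0$. Hence
$p_f<\rho(\delta)$ for all large $L$.

Fix such an $L$. Then $\gamma:=\gamma(f)>\delta$ by Theorem \ref{T-4.1}\,(2). On the sector
$0<\arg z<\pi/\gamma$ consider the bounded harmonic function
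$$
v(z):=\gamma\arg z-\arg f(z),\qquad\mbox{where }\arg f(z):=n\arg z+\arg h_L(z).
$$
It is non-negative by \eqref{F-2.1} for $f(t^{1/\gamma})$. Moreover, $v(re^{i\theta})$ tends to
$(\gamma-n)\theta>0$ as $r\to0$, and to $(\gamma-\delta)\theta>0$ as $r\to\infty$. In
particular, $v>0$ by the minimum principle.

Choose $\rho(\gamma)<q<q'<1$ and put $\theta_0:=q'\pi/\gamma$. By the above, there is a $c>0$
such that $v\ge c\theta_0$ on the ray $\arg z=\theta_0$. The bounded harmonic function
$v(z)-c\arg z$ is non-negative on both boundary rays of the sector $0<\arg z<\theta_0$. By the
Phragm\'en-Lindel\"of principle,
$$
\arg f(z)\le(\gamma-c)\arg z,\qquad0<\arg z<\theta_0.
$$
Choose $\gamma_1$ with $\max\{n,\gamma-c,\gamma q/q'\}<\gamma_1<\gamma$. Put
$h_1(t):=h_L(t^q)^{1/q}\in\OM_+^1$ and $f_1:=t^nh_1$. Since $q\pi/\gamma_1<\theta_0$, the last
display shows that $f_1(z^{1/\gamma_1})=f(z^{q/\gamma_1})^{1/q}$ satisfies \eqref{F-2.1}.

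Finally, let $p':=\min\{q,\rho(\gamma_1)\}$, so that $\rho(\gamma)<p'<1$. As $h_L$ is pmi,
$$
h_L(t^{p'})^{1/p'}\le h_1(t)\le h_L(t).
$$
Thus $P_f(A,B)\le I$ implies $P_{f_1}(A,B)\le I$, and Proposition \ref{P-4.3} gives
$p'\in\Lambda(f)$. Hence $p_f>\rho(\gamma)$.
\end{proof}

\begin{Problem}\label{Q-4.8}\rm
The value of $p_f$ remains unknown in general when $\delta(f)<\gamma(f)$. For large $L$ the
function $h_L$ is not geometrically convex, that is, $\log h_L(e^x)$ is not convex. Does
$p_f=\rho(\delta(f))$ hold for every geometrically convex $h\in\OM_+^1$?
\end{Problem}

\section{Power functions and log-majorization}

We can now complete the list in \cite[Proposition 4.6]{HSW}. Only (1) and (4) below are new.

\begin{theorem}\label{T-5.1}
For $\alpha\in\bR\setminus\{0,1\}$ the set $\Lambda(t^\alpha)$ is equal to
\begin{itemize}
\item[\rm(1)] $\bigl(0,{\alpha\over2(\alpha-1)}\bigr]\cup\{1\}$\quad if $\alpha>2$,
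\item[\rm(2)] $(0,1]$\quad if $1<\alpha\le2$ or $-1\le\alpha<0$,
\item[\rm(3)] $[1,\infty)$\quad if $0<\alpha<1$,
\item[\rm(4)] $\bigl(0,{\alpha-1\over2\alpha}\bigr]\cup\{1\}$\quad if $\alpha<-1$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) is Corollary \ref{C-4.5}\,(2) with $n=\lfloor\alpha\rfloor$ and $h(t)=t^{\alpha-n}$, and (4)
follows from (1) since $P_{t^\alpha}(A,B)=P_{t^{1-\alpha}}(B,A)$. For (2) see
\cite{KS} and \cite[Theorem 3.19]{HSW}, and for (3) see \cite{AH,Wa2}.
\end{proof}

For $d\times d$ matrices $X,Y>0$, the log-majorization $X\prec_{\log}Y$ means that
$\det X=\det Y$ and that, for each $k\le d$, the product of the $k$ largest eigenvalues of $X$
does not exceed that of $Y$. It implies $\Tr X\le\Tr Y$. The next corollary shows that
\cite[Corollary 5.2]{Hi1} is best possible in a strong sense.

\begin{corollary}\label{C-5.2}
For $\alpha>2$ and $p,q>0$ the following conditions are equivalent:
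\begin{itemize}
\item[\rm(i)] $P_{t^\alpha}(A^q,B^q)^{1/q}\prec_{\log}P_{t^\alpha}(A^p,B^p)^{1/p}$ for all
positive definite matrices $A,B$;
\item[\rm(ii)] there is a constant $M$ such that
$\Tr P_{t^\alpha}(A^q,B^q)^{1/q}\le M\,\Tr P_{t^\alpha}(A^p,B^p)^{1/p}$ for all $3\times3$
positive definite matrices $A,B$;
\item[\rm(iii)] $q=p$ or $q/p\le{\alpha\over2(\alpha-1)}$.
\end{itemize}
\end{corollary}

\begin{proof}
(iii)\,$\implies$\,(i) is \cite[Corollary 5.2]{Hi1}, and (i)\,$\implies$\,(ii) is clear.

(ii)\,$\implies$\,(iii).\enspace
Put $r:=q/p$. Replacing $A,B$ with $A^{1/p},B^{1/p}$ in (ii) gives
\begin{align}\label{F-5.1}
\|P_{t^\alpha}(A^r,B^r)\|_\infty\le(3M)^q\|P_{t^\alpha}(A,B)\|_\infty^r
\end{align}
for all $3\times3$ matrices $A,B>0$. Theorem \ref{T-4.1}\,(3) excludes $\rho(\alpha)<r<1$. By
continuity, \eqref{F-5.1} extends to $A=\xi\xi^*$ with a unit vector $\xi$, where it reads
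$$
\<\xi,B^{-r}\xi\>^{\alpha-1}\le(3M)^q\<\xi,B^{-1}\xi\>^{r(\alpha-1)}.
$$
Take $B=\diag(1,1,\eta)$ and $\xi=(\sqrt{1-\eta},0,\sqrt\eta)^T$. Then $\<\xi,B^{-1}\xi\>\le2$
and $\<\xi,B^{-r}\xi\>\ge\eta^{1-r}$. Letting $\eta\searrow0$ excludes $r>1$.
\end{proof}

Since $P_{t^{m+1}}(A,B^{-1})=(AB)^mA$, we also obtain the answer to the question on extensions
of Araki's log-majorization in \cite[Problem 5.3]{Hi1}.

\begin{corollary}\label{C-5.3}
Let $m\ge2$ be an integer and $r>0$. Then
$$
((AB)^mA)^r\prec_{\log}(A^rB^r)^mA^r
$$
holds for all positive definite matrices $A,B$ if and only if $r=1$ or $r\ge2m/(m+1)$.
\end{corollary}

\end{document}
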